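\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathcal T}

\title{Multisections from punctured triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moussard proved that multisections exist for surface bundles, and for bundles over the circle whose monodromy preserves a multisection of the fiber. We give a single short proof of both results, by coloring the vertices of a subdivided triangulation. The fibration is never used, so the same page of argument reproves the theorem of Courte, Moussard, Ren and Zhou that every closed manifold has a multisection.
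\medskip

\noindent
\textsc{2020 MSC Class:} 57Q15, 57M99, 57R99.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Heegaard splittings and the trisections of Gay and Kirby \cite{GK} are the first two cases of the multisections defined by Ben Aribi, Courte, Golla and Moussard \cite{BCGM}. In a multisection, an $(n+1)$--manifold is cut into $n$ pieces that share a closed surface, and the intersection of any smaller family of pieces is a $1$--handlebody. Existence in dimension $5$ was established in \cite{BCGM}. Moussard \cite{Mou} then proved it in all dimensions for surface bundles, and for bundles over $S^1$ whose monodromy permutes the pieces of a multisection of the fiber. Her constructions extend those of Gay--Kirby, Williams \cite{Wil} and Koenig \cite{Koe} in dimension~$4$. We obtain both of her existence theorems from a direct proof of the following statement.

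\begin{theo}[Theorem~\ref{th:main}]
Every closed connected manifold of dimension at least $3$ has a multisection. In particular, this holds for the total space of a surface bundle or of a bundle over $S^1$, whatever the monodromy.
\end{theo}

Here is the idea. Take the handle decomposition given by a triangulation. Let $W_1$ be the union of the handles of index at most $2$ and, for $2\leq j\leq n$, let $W_j$ be the union of those of index $j+1$. Now punch $n-1$ holes in every triangle, and give one to each of $W_2,\dots,W_n$. An intersection that does not involve $W_1$ has a $1$--dimensional spine, by a count of vertices. An intersection that involves $W_1$ but omits $W_j$ has a $2$--dimensional spine, which collapses to a graph starting from the holes given to $W_j$.

In this generality the theorem is due to Courte, Moussard, Ren and Zhou \cite{CMRZ}, and our contribution is the proof. Theirs is an induction on the complexity of handle decompositions. Its inductive step uses a bridge position theorem, proved by a second induction for manifolds with corners. Sadykov \cite{Sad} recovers the PL statement from a general theory of handle trades. For bundles, \cite{Mou} uses two separate constructions. One needs pairwise disjoint disk sections over a ball decomposition of the base, and the other needs a pattern adapted to the cycle type of the monodromy. The proof below makes one explicit subdivision and needs none of these ingredients.

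Several of its ideas come from earlier work. Decomposing a manifold by coloring vertices, and reading spines of the intersections from the coloring, is the method of Rubinstein and Tillmann \cite{RT}, whose multisections have fewer pieces and larger spines. Bell, Hass, Rubinstein and Tillmann \cite{BHRT} combined it with a partial barycentric subdivision and bistellar moves to trisect $4$--manifolds. Our holes are modeled on the disks removed from the fibers in \cite{GK,Wil,Mou}. The new observation is that the triangles of any triangulation can play the part of these fibers.

The proof is complete at the end of Section~\ref{sec:main}. The last two sections are independent complements. Section~\ref{sec:smooth} deduces the smooth version. Section~\ref{sec:bundles} recovers the genus formulas of \cite{Mou}, by a short verification of the constructions given there.

Outside Section~\ref{sec:smooth}, everything is PL. Manifolds are compact and, as in \cite{Mou}, orientable, although the proof of the theorem uses orientability only to make the handlebodies orientable.

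\section{Multisections and colored triangulations}
\label{sec:defs}

A {\em handlebody} is a ball with $1$--handles attached. We rely on a standard consequence of regular neighborhood theory \cite[Theorem~3.24 and Corollary~3.30]{RS}: {\em a connected manifold that collapses to a graph is a handlebody.}

Fix $n\geq2$ and write $[n]=\{1,\dots,n\}$. Given sets $A_i$ and a non-empty set of indices $I$, put $A_I=\bigcap_{i\in I}A_i$. A finite cover $(A_i)$ of a closed $d$--manifold by subpolyhedra is a {\em generic decomposition} if each $A_I$ is empty or a manifold of dimension $d-|I|+1$. A {\em multisection} of a closed connected $(n+1)$--manifold $W$ is a generic decomposition $W=W_1\cup\dots\cup W_n$ in which $\Sigma=W_{[n]}$ is a closed connected surface and every other $W_I$ is a handlebody. Its {\em genus} is that of $\Sigma$.

\begin{lemma}\label{lem:merge}
In a generic decomposition, $\partial A_I=\bigcup_{j\notin I}A_{I\cup\{j\}}$. Replacing two pieces by their union gives another generic decomposition.
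\end{lemma}
\begin{proof}
For $j\neq i$, the piece $A_j$ misses the interior of $A_i$, since $\dim (A_i\cap A_j)<d$. Conversely, a point that lies only in $A_i$ is interior to it. So the $A_i\cap A_j$ form a generic decomposition of $\partial A_i$, and the formula follows by induction on $|I|$. After merging $A_a$ and $A_b$, the new intersections are the $A_{I\cup\{a\}}\cup A_{I\cup\{b\}}$, where $a,b\notin I$ and $I$ may be empty. Each consists of two manifolds glued along $A_{I\cup\{a,b\}}$, a codimension--$0$ submanifold of both boundaries. It is therefore a manifold.
\end{proof}

In particular, all the $A_I$ are orientable, and the intersection of all the pieces has no boundary.

Let $K$ be a triangulation of $W$ whose vertices are colored by elements of $[n]$. Adjacent vertices may have the same color. For a simplex $\sigma$, we write $|\sigma|$ for its number of vertices, $c(\sigma)$ for its set of colors, and $\hat\sigma$ for the corresponding vertex of the barycentric subdivision $K'$. The dual cells of the vertices of $K$ form a generic decomposition, because their non-empty intersections are the dual cells of the simplices. By Lemma~\ref{lem:merge}, so do the sets
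\[W_i=\text{union of the dual cells of the vertices of color } i.\]
The intersection $W_I$ is the subcomplex of $K'$ spanned by the $\hat\sigma$ with $c(\sigma)\supseteq I$.

Let $Y_I\subset W_I$ be the subcomplex spanned by the $\hat\sigma$ with $c(\sigma)=I$. If $c(\sigma)=I$, a face of $\sigma$ with color set $I$ is given by a non-empty set of vertices of each color. Hence $Y_I\cap\sigma$ is the barycentric subdivision of a product of $|I|$ simplices. Thus $Y_I$ is a cell complex with one cell $e(\sigma)$ for each simplex with $c(\sigma)=I$, the incidences are those of the simplices, and
\begin{equation}\label{eq:dim}
\dim e(\sigma)=|\sigma|-|I|.
\end{equation}
The next lemma is well known; compare \cite{RT} and \cite[Theorem~2.1]{Koz}.

\begin{lemma}\label{lem:spine}
The manifold $W_I$ collapses to $Y_I$.
\end{lemma}
\begin{proof}
Delete the open stars of the vertices $\hat\sigma$ with $c(\sigma)\supsetneq I$, in order of increasing $\dim\sigma$. Let $\tau$ be the largest face of $\sigma$ with color set $I$. When we reach $\sigma$, its remaining proper faces all lie in $\tau$, so the link of $\hat\sigma$ is a cone with apex $\hat\tau$. The deletion is therefore a collapse.
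\end{proof}

\section{Multisecting closed manifolds}
\label{sec:main}

\begin{theorem}\label{th:main}
For $n\geq2$, every closed connected $(n+1)$--manifold $W$ has a multisection. In particular, this holds if $W$ is a surface bundle or a bundle over $S^1$.
\end{theorem}

\begin{proof}
{\em The coloring.} Take a triangulation $\TT$ of $W$. Star its simplices of dimension at least $3$ at their barycenters, in order of decreasing dimension, and call the result $L$. Give color $1$ to the vertices of $\TT$, and color $j$ to the barycenters of the $(j+1)$--simplices, for $2\leq j\leq n$. Every top simplex of $L$ is a join $T*B$, where $T$ is a triangle of $\TT$ and $B$ has one vertex of each color $2,\dots,n$.

Subdivide each triangle $T$ of $\TT$, leaving its boundary unchanged, so that it has $n-1$ pairwise non-adjacent interior vertices $v_2,\dots,v_n$. For instance, cut $T$ into at least $n-1$ triangles and star $n-1$ of them (Figure~\ref{fig:triangle}). Give color $j$ to $v_j$ and color $1$ to the other new vertices. Taking joins with the simplices $B$ yields a colored triangulation $K$ of $W$. We show that the associated generic decomposition $(W_i)$ is a multisection.

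\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.2]
 \coordinate (a) at (0,0); \coordinate (b) at (4,0); \coordinate (c) at (2,3.46);
 \coordinate (o) at (2,1.15);
 \coordinate (p) at (2,0.42); \coordinate (q) at (2.63,1.52); \coordinate (r) at (1.37,1.52);
 \draw (a)--(b)--(c)--cycle (o)--(a) (o)--(b) (o)--(c);
 \draw (p)--(a) (p)--(b) (p)--(o) (q)--(b) (q)--(c) (q)--(o) (r)--(c) (r)--(a) (r)--(o);
 \foreach \x in {a,b,c,o} \node[draw,circle,fill=white,inner sep=1.2pt] at (\x) {$\scriptstyle 1$};
 \foreach \x/\k in {p/2,q/3,r/4} \node[draw,circle,fill=gray!35,inner sep=1.2pt] at (\x) {$\scriptstyle \k$};
\end{tikzpicture}
\caption{A subdivided triangle and its colors, for $n=4$}\label{fig:triangle}
\end{figure}

{\em The spines.} Every simplex of $K$ is a join $\alpha*\beta$, where $\alpha$ is a simplex of a subdivided $T$ and $\beta$ is a face of some $B$; either may be empty. At most one vertex of $\alpha$ has a color other than $1$. The vertices of $\beta$ have distinct colors, none equal to $1$. Let $\emptyset\neq I\subsetneq[n]$, and consider a cell $e(\alpha*\beta)$ of $Y_I$.

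If $1\notin I$, then $|\alpha|\leq1$ and $|\beta|\leq|I|$. By \eqref{eq:dim}, $Y_I$ is a graph.

If $1\in I$, then $|\alpha|\leq3$ and $|\beta|\leq|I|-1$. The cell has dimension at most $2$, with equality exactly when $\alpha$ is a triangle and $c(\beta)=I\setminus\{1\}$. Choose $j\notin I$. Order the small triangles of each $T$ so that the first contains $v_j$ and each later one shares an edge with an earlier one. We remove the $2$--cells $e(\alpha*\beta)$ following this order on $\alpha$. Since $j\notin I$, the triangle $\alpha$ is not the first, so it shares an edge $\varepsilon$ with an earlier triangle $\alpha'$. As $\varepsilon$ has a vertex of color $1$, we have $c(\varepsilon*\beta)=I$, and $e(\varepsilon*\beta)$ is an edge of $e(\alpha*\beta)$. The only other $2$--cell that could contain this edge is $e(\alpha'*\beta)$, which either does not exist or has already been removed. So the edge is free, and we collapse $e(\alpha*\beta)$ through it. In the end only a graph remains.

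In both cases, $W_I$ collapses to a graph by Lemma~\ref{lem:spine}.

{\em Connectedness.} Call a simplex {\em full} if it carries all $n$ colors. The dual cells of full simplices lie in $\Sigma$, and every top simplex $\alpha*B$ of $K$ is full. Each $W_I$, including $\Sigma$, is a union of dual cells, and each dual cell contains the barycenter of a top simplex. So all the $W_I$ are connected provided we can travel between any two top simplices of $K$ by crossing full $n$--simplices.

Inside $T*B$ we can, because $\varepsilon*B$ is full for every edge $\varepsilon$ of the subdivided $T$. We can also leave $T*B$ through any of its facets. Indeed, a facet either has the form $\varepsilon*B$, or has the form $T*B'$ where $B'$ is $B$ without its vertex of some color $j$. In the second case it contains the full simplex $\alpha*B'$, where $\alpha$ is a small triangle at $v_j$. Since $W$ is connected, this reaches every top simplex.

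Hence $\Sigma$ is a closed connected surface, and every other $W_I$ is a handlebody.
\end{proof}

\begin{remark}
The surface $\Sigma$ meets each $T*B$ in a copy of $T$ with $n-1$ holes, and the four copies with the same $B$ form a sphere with $4(n-1)$ holes. If $\TT$ has $t$ top simplices, there are $(n+2)!\,t/24$ such spheres, so the genus is $(2n-3)(n+2)!\,t/24+1$. This is the classical $t+1$ in dimension $3$. In dimension $4$ it is $15t+1$, to be compared with the bound $60t$ of \cite{BHRT}.
\end{remark}

\section{Multisecting smooth manifolds}
\label{sec:smooth}

A {\em smooth multisection} \cite{BCGM} satisfies two further conditions. First, near a point lying in exactly the pieces indexed by $J$, the pieces are the preimages under a submersion of the cones $\{y_i=\max_jy_j\}$ in $Q_J=\R^J/\R(1,\dots,1)$. Second, the handlebodies are smooth handlebodies once their corners are rounded.

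\begin{proposition}
Every closed connected smooth $(n+1)$--manifold $W$, $n\geq2$, has a smooth multisection.
\end{proposition}
\begin{proof}
Apply the construction above to a smooth triangulation \cite{Whi}. Let $x_i\colon W\to[0,1]$ be the sum of the barycentric coordinates of the vertices of $K$ of color $i$. We are free to place each $\hat\sigma$ at an interior point of $\sigma$ where the $x_i$, $i\in c(\sigma)$, are equal. Then $W_i=\{x_i=\max_jx_j\}$.

Let $\xi_i$ generate the flow that multiplies the barycentric coordinates of color $i$ by $\exp(t)$ and then renormalizes. This vector field is continuous on $W$, tangent to each simplex and smooth on it, and $\xi_ix_j=x_j(\delta_{ij}-x_i)$. The map $x=(x_1,\dots,x_n)$ is Lipschitz, and the $\xi_i$ and $\xi_ix$ are continuous. So mollifying $x$ in a finite atlas gives a smooth $f\colon W\to\R^n$ with $f-x$ and all the $\xi_i(f-x)$ uniformly as small as we like.

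Put $f^s=(1-s)x+sf$ for $s\in[0,1]$, and let $J=J(p,s)$ be the set of indices $j$ for which $f^s_j(p)$ is maximal. The $x_j(p)$, $j\in J$, are all close to $\lambda=\max_jx_j(p)\geq1/n$. Hence $\xi_i(f_j^s-f_k^s)(p)$ is close to $\lambda(\delta_{ij}-\delta_{ik})$ for $i,j,k\in J$. For a good enough approximation it follows that, at every $(p,s)$,
\begin{equation}\label{eq:span}
\text{the vectors }\big(\xi_if^s_j(p)\big)_{j\in J},\ i\in J,\text{ span }Q_J.
\end{equation}
For $s=1$, this gives the first condition for the pieces $W_i'=\{f_i=\max_jf_j\}$.

By \eqref{eq:span}, near each $(p,s)\in W\times[0,1]$ there is a field $\partial_s+\sum a_i\xi_i$ that annihilates $f^s_j-f^s_k$ for all $j,k\in J(p,s)$, with the $a_i$ continuous and smooth on each $\sigma\times[0,1]$. Shrink the neighborhood so that $J\subseteq J(p,s)$ on it, and patch these fields with a partition of unity. The set $J$ is constant along the trajectories of the resulting field. Its time--$1$ map restricts to a diffeomorphism of each simplex of $K$ and carries $W_I$ onto $W_I'$. Thus $W_I'$ is a smoothing of $W_I$.

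Finally, two smoothings of a PL manifold $H$ are diffeomorphic if the groups $H^k(H;\Gamma_k)$ vanish, where $\Gamma_k$ is the group of twisted $k$--spheres \cite{Mun,Hir}. They vanish for a handlebody, since $\Gamma_k=0$ for $k\leq1$. This gives the second condition.
\end{proof}

\section{Multisecting bundles with prescribed genus}
\label{sec:bundles}

For a bundle, one can use the fibers in place of triangles and express the genus in terms of the fibration. The two constructions below are Moussard's, and are not needed for existence.

In both cases it suffices to produce a generic decomposition in which $\Sigma$ is connected and the other $W_I$ are disjoint unions of handlebodies. Indeed, a component of such a $W_I$ has non-empty boundary, so by Lemma~\ref{lem:merge} it contains a component of some $W_{I\cup\{j\}}$. By downward induction it contains $\Sigma$, and $W_I$ is connected.

Let $p\colon W\to M$ be a bundle over a closed connected $(n-1)$--manifold, with fiber a closed connected surface $S$ of genus $g$. Suppose given a generic decomposition $M=M_1\cup\dots\cup M_n$ in which every $M_I$ is a disjoint union of balls. These balls are the cells of a CW structure on $M$, say with $v$ vertices and $e$ edges. Suppose also given pairwise disjoint disk sub-bundles $Z_i\subset p^{-1}(M_i)$. Over each $M_I$ we trivialize the bundle so that $Z_i$ becomes $M_I\times D_i$ for $i\in I$, with $D_i\subset S$ a disk. Put $E_i=\overline{p^{-1}(M_i)\setminus Z_i}$.

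\begin{proposition}[{\cite[Theorem~3.2 and Remark~3.3]{Mou}}]
The sets $W_i=E_i\cup Z_{i+1}$, with indices modulo $n$, form a multisection of genus $vg+e-v+1$.
\end{proposition}
\begin{proof}
We have $E_I=M_I\times S_I$, where $S_I$ is $S$ minus the interiors of the $D_i$, $i\in I$. Moreover $E_I\cap Z_j$ is $M_{I\cup\{j\}}\times D_j$ if $j\notin I$, and $M_I\times\partial D_j$ if $j\in I$. So the $E_i$ and $Z_j$ form a generic decomposition, and by Lemma~\ref{lem:merge} so do the $W_i$.

With the convention $E_\emptyset=W$, the set $W_I$ is the union of $E_I$ and the pairwise disjoint sets $C_i=E_{I\setminus\{i\}}\cap Z_{i+1}$, $i\in I$. If $i+1\in I$, then $C_i$ consists of products of a ball with a circle, attached along $M_I\times\partial D_{i+1}$. Otherwise $C_i$ consists of balls attached along balls, which amounts to adding $0$-- and $1$--handles.

If $I\neq[n]$, some $j\in I$ has $j-1\notin I$, so nothing is attached along $M_I\times\partial D_j$. Hence $S_I$ is built with $0$-- and $1$--handles from collars of the boundary circles that are used for attaching. After multiplying by $M_I$, these collars are absorbed into the $C_i$, and we see that $W_I$ has only $0$-- and $1$--handles. If $I=[n]$, we get $v$ punctured fibers joined by $e$ tubes along the $1$--skeleton of $M$. This is a connected surface of the stated genus.
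\end{proof}

\begin{proposition}[{\cite[Theorem~4.1]{Mou}}]
Let $X=X_1\cup\dots\cup X_{n-1}$ be a multisection with central surface $S$ of genus $g$. Let $\varphi$ be a homeomorphism of $X$ that permutes the pieces, with $c$ orbits. Then the mapping torus $W$ of $\varphi$ has a multisection of genus $(c+n-1)g+1$.
\end{proposition}
\begin{proof}
Color $X\times[0,1]$ level by level. At first $X_k$ has color $k$, and the color $n$ is {\em spare}. A {\em move at $k$} exchanges the color of $X_k$ with the spare color. For distinct $k_1,\dots,k_r$, the moves at $k_1,\dots,k_r,k_1$ permute the colors of these $r$ pieces cyclically and leave $n$ spare again. Do this for each orbit, in the cyclic order that makes the coloring close up in $W$. The $N=c+n-1$ moves, made at distinct times, cut the circle into arcs $A_1,\dots,A_N$. Let $m_\ell$ be the spare color over $A_\ell$. Every color occurs among the $m_\ell$.

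Let $V_i$ be the closure of the region of color $i$. Then $V_I$ is a disjoint union of:
\begin{itemize}
\item products of some $X_J$, $|J|=|I|$, with an interval, one for each maximal run of arcs whose spare colors are not in $I$;
\item copies of some $X_J$, $|J|=|I|-1$, one for each move that exchanges two colors of $I$.
\end{itemize}
So $V_{[n]}$ consists of $N$ copies of $S$. The components of the other $V_I$ are handlebodies, except for the $S\times A_\ell\subset V_{[n]\setminus\{m_\ell\}}$.

Choose disjoint arcs $\gamma_\ell=\{s_\ell\}\times A_\ell$ in these exceptional components. Take disjoint derived neighborhoods $R_\ell$ of them, in a triangulation for which all the $V_I$ are subcomplexes, and recolor $R_\ell$ with $m_\ell$. Removing $R_\ell$ turns $S\times A_\ell$ into a handlebody. For every other proper $I$, the set $\gamma_\ell\cap V_I$ is an arc or two points in $\partial V_I$. There the frontier of $R_\ell$ consists of balls, and the removal does not change the homeomorphism type.

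Giving $R_\ell$ the color $m_\ell$ affects only those $I$ that contain $m_\ell$. It adds the frontier of $R_\ell$ in $V_{I\setminus\{m_\ell\}}$, or $R_\ell$ itself if $I=\{m_\ell\}$. This is a $1$--handle if $I\neq[n]$, and a tube if $I=[n]$. All proper intersections are now disjoint unions of handlebodies. The central surface consists of $N$ copies of $S$ joined cyclically by $N$ tubes, so it is connected of genus $Ng+1$.
\end{proof}

\end{document}
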